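\documentclass[onecolumn,prd,nofootinbib]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\p}{\partial}

\begin{document}

\title{Fujikawa's Method and the Background Field Method for the Scale Anomaly beyond One Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the equivalence between Fujikawa's method and the background field method beyond one loop, for any four-dimensional scalar theory with a quartic potential and for non-constant backgrounds. Iterating the regulated Jacobian over infinitesimal dilations gives the proper-time flow, which we solve to all loops: each vacuum graph appears with its usual symmetry factor and an explicit weight. We characterize the regulators for which the two-loop weights equal one. They include the ultraviolet finite choice $f(x)=2\sqrt{x}\,K_1(2\sqrt{x})$, for which the Jacobian, with no correction terms, yields the complete renormalized two-loop effective action and the two-loop anomaly. This order is optimal, since the only regulators that are exact at three loops are $1/(1+cx)$, whose traces diverge. Finite regulators can nevertheless bring all weights up to any fixed loop order arbitrarily close to one.
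\end{abstract}

\maketitle

\section{Introduction}

In Fujikawa's approach, an anomaly is the Jacobian that a symmetry transformation induces in the path-integral measure \cite{fuji}. In the background field method, the same anomaly appears as a symmetry-breaking term of the effective action. Lin and Ord\'o\~nez \cite{LO} compared the two for the scale anomaly of the $O(N)$ model. For a constant background they expanded the regulated Jacobian $\Tr f(M/\Lambda^2)$, where $M$ is the Hessian of the action, and matched its $\Lambda$-independent term to the logarithmic divergence of the effective potential. Their equivalence stops at one loop.

For the chiral anomaly this would be no restriction, because one loop is the whole answer there. The scale anomaly has corrections at every order. A natural way to look for them is to carry out a dilation in small steps, adding each Jacobian to the action and regulating the next step with the new Hessian. The use of Jacobians to generate renormalization group flow is familiar from supersymmetric gauge theory \cite{AHM}, and the equation that results here is known as the proper-time flow \cite{liao,BLPV}.

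What is known about this equation beyond one loop is largely negative. Litim and Pawlowski \cite{LP} argued that an exact flow must be linear in the full propagator. This singles out the Callan-Symanzik choice $f=(1+x)^{-1}$, whose trace diverges, and they showed that its higher integer powers fail at two loops. Zappal\`a \cite{zap} found that $f=e^{-x}$ gives the wrong two-loop anomalous dimension. Correct two-loop coefficients have been obtained by changing the procedure: Giacometti, Rizzo and Zappal\`a \cite{GRZ} replace the one-loop vertices by local approximations, and Bonanno and Ferrero \cite{BF} add two further terms to the flow. Flows with an external cutoff kernel are exact and lead to exact trace identities \cite{wett,MP}, but they are not traces of a function of the Hessian alone.

In this paper we show that at two loops Fujikawa's trace needs no modification, provided $f$ is chosen properly. There are ultraviolet finite regulators for which it reproduces the entire renormalized two-loop effective action, including the finite and nonlocal parts. We characterize these regulators, prove that none of them reproduces the three-loop effective action for all potentials, and construct a family of them whose Feynman integrands have arbitrarily small relative error at any fixed order. All statements are order by order in $\hbar$.

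The next two sections set up the two methods. In the fourth section we solve the iterated Fujikawa equation to all loops. In the fifth we prove the two-loop equivalence, and in the sixth we compute the two-loop anomaly for an arbitrary regulator. The seventh section treats three loops and beyond.

\section{Fujikawa's Method}

We work in four Euclidean dimensions with $N$ real fields:
\begin{equation}\label{action}
S=\int d^4x\left[\tfrac12\p_\mu\phi_i\p_\mu\phi_i+V(\phi)\right],\qquad M=S''=-\p^2+V''(\phi(x)).
\end{equation}
Here $V$ is a polynomial of degree at most four, with derivatives $V_i,V_{ij},\dots$ The background is smooth and periodic, with arbitrary period. Operators act on all of $\mathbb R^4$, while traces and vacuum graphs are taken per unit volume. To avoid infrared divergences we assume $V''(\phi(x))\ge m^2>0$ as a matrix. For the $O(N)$ potential $V=\frac\lambda4(\phi_i\phi_i)^2$ with $\lambda>0$, this holds whenever the background has no zeros.

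A dilation acts as $\delta\phi=\epsilon(1+x\cdot\p)\phi$. Since $2+x\cdot\p$ is antisymmetric, only a multiple of the identity contributes to the regulated Jacobian, which adds $\epsilon\hbar\Tr f(M/\Lambda^2)$ to the action. Repeating this step with the updated action $\Gamma_k$ at each scale $k$ gives
\begin{equation}\label{flow}
k\p_k\Gamma_k=\hbar\Tr f\!\left(\Gamma_k''/k^2\right),\qquad \Gamma_{k=\Lambda}=S.
\end{equation}
We take Eq.~\eqref{flow} as the definition of Fujikawa's method beyond one loop. Its first order in $\hbar$ is the quantity studied in \cite{LO}. The question is whether $\Gamma_F\equiv\Gamma_{k=0}$ is the effective action.

By a \emph{regulator} we mean a function
\begin{equation}\label{reg}
f(x)=\int_0^\infty d\mu(u)\,e^{-ux},\qquad \int d\mu=1,\qquad \int d|\mu|\,(u^{\alpha}+u^{-\alpha})<\infty
\end{equation}
for some $0<\alpha\le1$, where $\mu$ is a real measure that need not be positive. Such functions obey the conditions imposed in \cite{LO}: $f(0)=1$, $f(\infty)=0$, and $xf'(x)\to0$ at both ends. Since $\Tr e^{-tM}\sim t^{-2}$ at small $t$, we call the regulator \emph{finite} if
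\begin{equation}\label{finite}
\int d|\mu|\,u^{-2}<\infty .
\end{equation}
The Gaussian regulator $e^{-x}$ is finite. The powers $(1+x)^{-n}$ have $d\mu\propto u^{n-1}e^{-u}du$ and are finite for $n>2$.

We write $P(\cdots)$ for the measure, under $\mu\otimes\mu\otimes\cdots$, of the set of $(u_1,u_2,\dots)$ obeying the stated conditions. For positive $\mu$ this is a probability.

\section{Background Field Method}

The effective action is the sum of the 1PI vacuum graphs of the shifted action \cite{jackiw,abbott}. Writing each propagator as $\int_0^\infty dt\,e^{-tM}$, we have before regularization
\begin{equation}\label{bfm}
\Gamma=S-\frac\hbar2\int_0^\infty\frac{dt}{t}\Tr e^{-tM}-\sum_G\frac{\hbar^{L}}{|\Aut G|}\int\prod_e dt_e\;A_G(t).
\end{equation}
The sum is over 1PI vacuum graphs with three- and four-point vertices, and $L$ is the number of loops. The integrand $A_G$ has $-S^{(n)}$ at each $n$-point vertex and $e^{-t_eM}$ on each line $e$. At two loops there are the figure eight, with $|\Aut G|=8$, and the sunset graph $\theta$, with $|\Aut G|=12$.

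We will need one estimate. Let $\mathcal K_t(z)=(4\pi t)^{-2}e^{-z^2/4t}$. The Feynman-Kac formula reads
\begin{equation}\label{fk}
e^{-tM}(x,y)=\mathcal K_t(x-y)\,\Omega(t;x,y),\qquad
\Omega=\Big\langle\mathcal P\exp\Big[-t\int_0^1 d\sigma\,V''\big(\phi(x+\sigma(y-x)+\sqrt{2t}\,\xi_\sigma)\big)\Big]\Big\rangle ,
\end{equation}
where the average is over a standard Brownian bridge $\xi$. Hence $\|\Omega\|\le e^{-m^2t}$, and the Gaussian integrals over the vertex positions give
\begin{equation}\label{bound}
|A_G(t)|\le C\,\frac{e^{-m^2T}}{U_G(t)^2},\qquad T=\sum_e t_e,\qquad U_G=\sum_{\text{spanning trees}}\ \prod_{e\notin\text{tree}}t_e .
\end{equation}
In estimates, $C$ and $c$ denote positive constants independent of $t$ and $\Lambda$.

\section{Fujikawa Calculation to All Loops}

Fix a background $\hat\phi$ and let $M=S''[\hat\phi]$. Put $s=1/k^2$, $s_0=1/\Lambda^2$, and $\Gamma_k[\hat\phi+\eta]=\frac12\eta M\eta-F_s[\eta]$. Then Eq.~\eqref{flow} becomes
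\begin{equation}
2s\,\p_sF_s=\hbar\int d\mu(u)\Tr e^{-su(M-F_s'')}.
\end{equation}
Duhamel's formula and the cyclicity of the trace give
\begin{equation}
\Tr e^{-\ell(M-F'')}=\Tr e^{-\ell M}+\sum_{n\ge1}\frac{\ell}{n}\int d^nt\;\delta\Big(\ell-\sum_at_a\Big)\Tr\prod_{a=1}^n\big(e^{-t_aM}F''\big).
\end{equation}
We use the $\delta$-function to integrate over $s$:
\begin{equation}\label{integral}
\begin{aligned}
F_s=F_{s_0}&+\frac\hbar2\int\frac{d\ell}{\ell}\,P(s_0<\ell/u<s)\Tr e^{-\ell M}\\
&+\sum_{n\ge1}\frac{\hbar}{2n}\int d\mu(u)\int_{s_0<\ell/u<s}d^nt\;\Tr\prod_{a=1}^n\big(e^{-t_aM}F''_{\ell/u}\big),
\end{aligned}
\end{equation}
with $\ell=\sum_at_a$ in the last term. Since $F''$ vanishes at $\eta=\hbar=0$, this determines $F_s$ uniquely as a power series in $\eta$ and $\hbar$.

We claim that, apart from its $\eta$-independent second term, $F_s$ is a sum over 1PI vacuum graphs of the form $\sum_G\hbar^L|\Aut G|^{-1}\int\prod_e dt_e\,w_GA_G$, with weights $w_G$ that do not depend on the fields. The lines are $e^{-t_eM}$ and the vertices are derivatives of $F_{s_0}[\eta]$. For the moment two-point vertices are allowed, and a single vertex with no lines stands for $F_{s_0}$ and has weight one.

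Suppose that the claim holds below $L$ loops. Derivatives with respect to $\eta$ act only on vertices, so $F''$ is the corresponding sum over 1PI graphs with two labeled legs. The last term of Eq.~\eqref{integral} joins $n$ such graphs into a ring by a set $\mathcal C$ of $n$ new lines.

Call a graph, possibly disconnected, \emph{bridgeless} if each of its lines lies on a cycle. A ring with $L$ loops is a 1PI graph $G$ for which $G\setminus\mathcal C$ is bridgeless with $L-1$ loops. Conversely, every such pair $(G,\mathcal C)$ is a ring. Indeed, shrinking each component of $G\setminus\mathcal C$ to a point leaves a connected bridgeless graph with one loop, which is a polygon.

An ordered list of $n$ two-legged graphs is the same thing as a pair $(G,\mathcal C)$ with a choice of first line and direction around the ring. These $2n$ choices cancel the factor $1/2n$, leaving $\sum_G|\Aut G|^{-1}\sum_{\mathcal C}$. The claim therefore holds at $L$ loops, with
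\begin{equation}\label{rec}
w_G(s)=\sum_{\mathcal C}\int_{s_0<\ell_{\mathcal C}/u<s}d\mu(u)\prod_{\gamma}w_\gamma(\ell_{\mathcal C}/u).
\end{equation}
Here $\ell_{\mathcal C}$ is the total proper time of $\mathcal C$, and $\gamma$ runs over the components of $G\setminus\mathcal C$.

To solve the recursion, define a \emph{flag} to be a chain $\emptyset=G_0\subset G_1\subset\dots\subset G_L=G$ in which $G_j$ is a bridgeless set of lines with $j$ loops.\footnote{The same flags occur in Panzer's formula for the Hepp bound \cite{panzer}. A related loop equation for tropicalized field theory was found by Borinsky \cite{bor}.} Let $\ell_j$ be the total proper time of $G_j\setminus G_{j-1}$. Then
\begin{equation}\label{weight}
w_G(t;k,\Lambda)=\sum_{\text{flags}}P\Big(\Lambda^2>\frac{u_1}{\ell_1}>\dots>\frac{u_L}{\ell_L}>k^2\Big).
\end{equation}
To verify this, note that a strict inclusion of bridgeless graphs raises the number of loops, so each step of a flag changes only one component. The flags of a disconnected graph are thus the interleavings of the flags of its components. It follows that Eq.~\eqref{weight} factorizes over components, except for ties, which matter only on a set of $t$ of measure zero. Summing over the last step $\mathcal C=G\setminus G_{L-1}$ then gives Eq.~\eqref{rec}.

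Setting $\eta=0$ removes the two-point vertices, and we obtain the solution to all loops:
\begin{equation}\label{solution}
\Gamma_k=S-\frac\hbar2\int\frac{dt}{t}\,P\Big(\Lambda^2>\frac ut>k^2\Big)\Tr e^{-tM}-\sum_G\frac{\hbar^L}{|\Aut G|}\int\prod_edt_e\;w_G(t;k,\Lambda)\,A_G(t).
\end{equation}
\emph{Fujikawa's method generates exactly the graphs and symmetry factors of the background field method, with each integrand multiplied by the weight \eqref{weight}.}

For a finite regulator and finite $\Lambda$, all of these integrals converge absolutely, even at $k=0$. Deleting one line from each $G_j\setminus G_{j-1}$ leaves a spanning tree, so $\prod_j\ell_j\le U_G$. By Eq.~\eqref{finite}, each term of Eq.~\eqref{weight} is at most $C\prod_j(\Lambda^2\ell_j)^2\le C\Lambda^{4L}U_G^2$ in absolute value, which cancels the denominator in Eq.~\eqref{bound}. The same bound holds when two-point vertices are present, and justifies the rearrangements above.

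Write $w_G(t)=w_G(t;0,\infty)$, which depends only on ratios of proper times. We call a regulator \emph{exact at $L$ loops} if $w_G(t)=1$ almost everywhere for all graphs with at most $L$ loops. Every regulator is exact at one loop.

This condition is necessary if the two methods are to give the same renormalized action for every $V$. Given $G$, assign to each line its own field $\phi_e$ of mass $m_e$, and to each vertex $v$ the interaction $g_v\prod_{e\ni v}\phi_e$. At $\phi=0$ the coefficient of $\prod_vg_v$ comes from $G$ alone and is proportional to
\begin{equation}\label{laplace}
\int\prod_edt_e\;w_G\,U_G^{-2}\,e^{-\sum_et_em_e^2}.
\end{equation}
Each counterterm graph is polynomial in at least one $m_e^2$. Differentiating often enough with respect to every $m_e^2$ removes these graphs and makes Eq.~\eqref{laplace} converge as $\Lambda\to\infty$. By uniqueness of the Laplace transform, agreement with Eq.~\eqref{bfm} then forces $w_G=1$.

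\section{Equivalence With the Background Field Calculation at Two Loops}

The figure eight has two flags, which correspond to the two orderings of $u_1/t_1$ and $u_2/t_2$. Its weight is therefore always one. The sunset has three flags, one for each choice of the last line. With $x_e=t_e/T$,
\begin{equation}\label{sunset}
w_\theta=g(x_1)+g(x_2)+g(x_3),\qquad g(x)=P\Big(\frac{u_1}{1-x}>\frac{u_2}{x}\Big)=P\Big(\frac{u_2}{u_1+u_2}<x\Big).
\end{equation}
As a check, $f=(1+x)^{-2}$ has $g=3x^2-2x^3$ and $w_\theta=1-6x_1x_2x_3$. This reproduces the two-loop error term in Eq.~(3.27) of \cite{LP}.

Now impose $w_\theta=1$ with $x_3=1-x_1-x_2$. Applying $\p_{x_1}\p_{x_2}$ in the sense of distributions gives $g''=0$. Since $g$ is left continuous with $g(0^+)=0$ and $g(1^-)=1$, we get $g(x)=x$, which is also sufficient. Thus $u_2/(u_1+u_2)$ must be uniformly distributed. Taking the Fourier transform of the distribution of $\ln(u_2/u_1)$, we find that \emph{a regulator is exact at two loops if and only if}
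\begin{equation}\label{condition}
|\hat\mu(i\omega)|^2=\int_0^1dx\Big(\frac{x}{1-x}\Big)^{i\omega}=\frac{\pi\omega}{\sinh\pi\omega}\quad\text{for all real }\omega,\qquad \hat\mu(z)\equiv\int d\mu(u)\,u^z .
\end{equation}

The Callan-Symanzik measure $d\mu_0=e^{-u}du$ is a solution. But Eq.~\eqref{condition} leaves the phase of $\hat\mu$ free.\footnote{The same freedom was found by Yellott \cite{yellott} in the theory of choice: comparisons of pairs do not determine the double exponential distribution, whereas comparisons of triples do. The last step of our three-loop argument is a version of his uniqueness theorem.} In particular we may replace $u$ by $1/u$, which gives $d\mu=u^{-2}e^{-1/u}du$ and
\begin{equation}\label{bessel}
f(x)=\int_0^\infty dv\;e^{-v-x/v}=2\sqrt x\,K_1(2\sqrt x).
\end{equation}
Here $\int d\mu\,u^{-2}=2$, so \emph{the regulator \eqref{bessel} is both finite and exact at two loops.} It is positive and decreasing, and it decays faster than any power.

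At small argument $f=1+x\ln x+O(x)$, so it has no Taylor series there. Some such behavior is unavoidable. When $g(x)=x$, the ratio $r=u_2/u_1$ has density $(1+r)^{-2}$ and infinite mean, so a finite solution of Eq.~\eqref{condition} must have $\int d|\mu|\,u=\infty$. This excludes all finite linear combinations of Gaussians and powers $(1+cx)^{-n}$, and explains why no solution appears among the regulators examined in \cite{LP,zap}. The singularity is harmless for us because $M\ge m^2$.

Equality of integrands is not yet equality of renormalized actions, because a cutoff effect that vanishes pointwise can be multiplied by a divergence. We therefore take the limit $\Lambda\to\infty$ explicitly, for an arbitrary finite regulator. Define
\begin{equation}
\rho(t)=P(u<\Lambda^2t),\qquad W(t,\ell)=P\Big(\frac{u_2}{t}<\frac{u_1}{\ell}<\Lambda^2\Big),\qquad \bar t_e=T-t_e .
\end{equation}
At $k=0$ the figure eight has weight $\rho(t_1)\rho(t_2)$, and the sunset has weight $w_\theta^\Lambda=\sum_eW(t_e,\bar t_e)$. By symmetry, and by Markov's inequality with Eq.~\eqref{reg},
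\begin{equation}\label{W}
W(t,\ell)+W(\ell,t)=\rho(t)\rho(\ell)\ \ \text{a.e.},\qquad |W(t,\ell)|\le C\min\{1,(t/\ell)^\alpha\}.
\end{equation}

Let $h=\hbar/16\pi^2$, and start the flow from the bare action $S+hS_1+h^2S_2$. Choose a subtraction scale $\nu$ and set
\begin{equation}
X=V''-\nu^2,\qquad b_n=\int\frac{dt}{t^{1+n}}\,\rho(t)e^{-\nu^2t},\qquad Y=b_1-b_0X .
\end{equation}
Up to a total derivative at order $t^2$, we have $\Omega(t;x,x)=e^{-\nu^2t}(1-tX+\frac12t^2X^2)+O(t^3)$. These three terms are removed from the one-loop integral by
\begin{equation}\label{S1}
S_1=\int d^4x\,\tr\left[\tfrac12b_2-\tfrac12b_1X+\tfrac14b_0X^2\right].
\end{equation}
What remains converges to the subtracted integral with $\rho=1$. Likewise the tadpole is $\int dt\,t^{-2}\rho\,\Omega(t;x,x)=Y+J$, where
\begin{equation}
J=\int\frac{dt}{t^2}\,\rho(t)\left[\Omega(t;x,x)-e^{-\nu^2t}(1-tX)\right]
\end{equation}
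converges to its value at $\rho=1$.

For the sunset put $U=t_1t_2+t_2t_3+t_3t_1$ and $\tau=t_1t_2t_3/U\le\min_et_e$. Since $\mathcal K_{t_1}\mathcal K_{t_2}\mathcal K_{t_3}=(4\pi)^{-4}U^{-2}\mathcal K_\tau$, we have $A_\theta=(4\pi)^{-4}U^{-2}H$ with
\begin{equation}
H=\int d^4x\,d^4y\;\mathcal K_\tau(x-y)\,V_{ijk}(x)V_{lmn}(y)\,\Omega_{il}(t_1;x,y)\,\Omega_{jm}(t_2;x,y)\,\Omega_{kn}(t_3;x,y).
\end{equation}
Inserting $S_1$ in the one-loop term gives $\frac14\int d^4x\,(b_0V_{ikl}V_{jkl}-V_{ijkl}Y_{kl})(Y+J)_{ij}$ at order $h^2$. Adding the two graphs, the coefficient of $h^2$ in $\Gamma_F$ is
\begin{equation}\label{twoloop}
S_2+\frac18\int d^4x\,V_{ijkl}\left(J_{ij}J_{kl}-Y_{ij}Y_{kl}\right)-\frac1{12}\,\mathcal I[H],
\end{equation}
where
\begin{equation}\label{I}
\mathcal I[H]=\int d^3t\left[\frac{w_\theta^\Lambda H(t)}{U^2}-\sum_e\rho(t_e)\rho(\bar t_e)\,\frac{e^{-\nu^2\bar t_e}H(t_e,0,0)}{t_e^2\,\bar t_e^{\,2}}\right].
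\end{equation}

Regard $t_1,t_2,t_3,\tau$ for a moment as independent. By Eq.~\eqref{fk}, $H$ is a Gaussian average that is smooth and even in the square root of each of them. It is therefore smooth in the variables themselves, with derivatives of order $e^{-cT}$ for $\tau\le T$. Through first order at the origin it agrees with
\begin{equation}\label{Hloc}
H_{\rm loc}=e^{-\nu^2T}\int d^4x\left[V_{ijk}V_{ijk}-T\,X_{ij}V_{ikl}V_{jkl}-\tau\,\p_\mu V_{ijk}\,\p_\mu V_{ijk}\right].
\end{equation}
We choose
\begin{equation}\label{S2}
S_2=\frac18\int d^4x\,V_{ijkl}Y_{ij}Y_{kl}+\frac1{12}\,\mathcal I[H_{\rm loc}],
\end{equation}
which consists of a kinetic term and a potential of degree at most four. It remains to take the limit of $\mathcal I[R]$, where $R=H-H_{\rm loc}$.

By symmetry it suffices to consider the sector in which $t_3$ is largest. Put $\ell=t_1+t_2$. In this sector $t_3\ge T/3$ and $0\le U-t_3\ell\le\ell^2/4$. Since $R$ vanishes to second order at the origin,
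\begin{equation}
|R(t)|\le CT^2e^{-cT},\qquad |R(t)-R(0,0,t_3)|\le C\,T\ell\,e^{-cT}.
\end{equation}
Eq.~\eqref{W} gives
\begin{equation}
\big|w_\theta^\Lambda-\rho(t_3)\rho(\ell)\big|=\big|W(t_1,\bar t_1)+W(t_2,\bar t_2)-W(\ell,t_3)\big|\le C(\ell/T)^\alpha .
\end{equation}
Hence the first term in $\mathcal I[R]$ and the $e=3$ subtraction differ by at most $Ce^{-cT}(\ell/T)^\alpha\ell^{-2}$. The other two subtractions are at most $Ce^{-cT}T^{-2}$. Both bounds are independent of $\Lambda$ and integrable with the measure $\ell\,d\ell\,dt_3$ on $\ell\le2t_3$, so we may take the limit under the integral.

Let $\Gamma_{\rm ren}$ be the sum of $S$ and the subtracted integrals with all weights set to one. This is the renormalized effective action of the background field method, since the same subtractions applied to Eq.~\eqref{bfm} in dimensional regularization give precisely these convergent integrals. We have shown that, through order $\hbar^2$,
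\begin{equation}\label{main}
\lim_{\Lambda\to\infty}\Gamma_F=\Gamma_{\rm ren}-\frac{h^2}{12}\int d^3t\;\big[w_\theta(t)-1\big]\frac{R(t)}{U^2}.
\end{equation}
The last term vanishes when Eq.~\eqref{condition} holds. Combining this with the necessity argument of the previous section gives our main result. \emph{For a finite regulator, Fujikawa's method yields the renormalized two-loop effective action for all potentials and backgrounds if and only if Eq.~\eqref{condition} holds. In particular it does so for the regulator \eqref{bessel}.}

\section{The Scale Anomaly at Two Loops}

Let $V$ now be homogeneous of degree four, so that $S$ is scale invariant. The anomaly $\mathcal A$ is the change in the canonically normalized bare quartic potential that compensates a change of $\ln\Lambda$. We compute it for any finite regulator.

By Eq.~\eqref{W}, $\int d^3t\,e^{-\nu^2T}W(t_3,\bar t_3)/(t_3\bar t_3^{\,2})=b_0^2/2$, while the same integral with $\rho(t_3)\rho(\bar t_3)$ in place of $W$ equals $b_0^2$. So the dimension-four part of $\mathcal I[H_{\rm loc}]$ is
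\begin{equation}
-\int d^4x\left[\big(3c_1-\tfrac32b_0^2\big)V_{ij}V_{ikl}V_{jkl}+c_2\,\p_\mu V_{ijk}\,\p_\mu V_{ijk}\right],
\end{equation}
where
\begin{equation}
c_1=\int d^3t\,e^{-\nu^2T}W(t_3,\bar t_3)\left[\frac{T}{U^2}-\frac1{t_3\bar t_3^{\,2}}\right],\qquad
c_2=3\int d^3t\,e^{-\nu^2T}W(t_3,\bar t_3)\frac{\tau}{U^2}.
\end{equation}
From Eqs.~\eqref{S1} and \eqref{S2}, the bare quartic potential and kinetic matrix are
\begin{equation}\label{bare}
\begin{aligned}
V_B&=V+\frac{hb_0}{4}V_{ij}V_{ij}+\frac{h^2b_0^2}{8}\left(V_{ijkl}V_{ij}V_{kl}+V_{ij}V_{ikl}V_{jkl}\right)-\frac{h^2c_1}{4}V_{ij}V_{ikl}V_{jkl},\\
Z_{ij}&=\delta_{ij}-\frac{h^2c_2}{6}V_{iklm}V_{jklm}.
\end{aligned}
\end{equation}

The coefficients depend only on $\Lambda/\nu$, so we may replace $\Lambda\p_\Lambda$ by $-\nu\p_\nu$. The resulting factor $2\nu^2T$ removes the overall divergence. As $\Lambda\to\infty$ we have $W\to g(x_3)$, and therefore $\Lambda\p_\Lambda b_0\to2$ and $\Lambda\p_\Lambda c_n\to2\kappa_n$. In the variables $r=t_3/\bar t_3$, $y=t_1/\bar t_3$ and $a=y(1-y)$,
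\begin{equation}\label{kappa}
\kappa_1=\int_0^1\!dy\int_0^\infty\!dr\;g\Big(\frac r{1+r}\Big)\left[\frac{1+r}{(r+a)^2}-\frac1r\right],\qquad
\kappa_2=3\int_0^1\!dy\int_0^\infty\!dr\;g\Big(\frac r{1+r}\Big)\frac{ar}{(r+a)^3}.
\end{equation}
The bound in Eq.~\eqref{W} justifies these limits by dominated convergence.

Eq.~\eqref{bare} satisfies $\p V_B/\p b_0=\frac h4\tr(V_B'')^2+O(h^3)$, so no logarithms remain when $\Lambda\p_\Lambda V_B$ is written in terms of $V_B$. Normalizing the field, defining $\gamma=-\frac12\Lambda\p_\Lambda Z$, and dropping the subscript $B$, we get
\begin{equation}\label{anomaly}
\mathcal A=\frac h2V_{ij}V_{ij}-\frac{h^2\kappa_1}{2}V_{ij}V_{ikl}V_{jkl}+V_i\gamma_{ij}\phi_j,\qquad \gamma_{ij}=\frac{h^2\kappa_2}{6}V_{iklm}V_{jklm}.
\end{equation}
For a regulator that is exact at two loops, $g(x)=x$ gives
\begin{equation}
\kappa_1=\int_0^1dy\,(-\ln a-1)=1,\qquad \kappa_2=\int_0^1dy\int_0^\infty dr\,\frac{ar}{(r+a)^3}=\frac12,
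\end{equation}
where in $\kappa_2$ we used the symmetry among the three lines to replace $3x_3$ by one. These are the known coefficients of the general quartic theory \cite{OS}.

In the $O(N)$ model, with $\phi^4=(\phi_i\phi_i)^2$, the contractions are $V_{ij}V_{ij}=(N+8)\lambda^2\phi^4$, $V_{ij}V_{ikl}V_{jkl}=4(5N+22)\lambda^3\phi^4$ and $V_{iklm}V_{jklm}=12(N+2)\lambda^2\delta_{ij}$. Setting $\hbar=1$, we obtain
\begin{equation}
\mathcal A=\beta(\lambda)\frac{\phi^4}{4},\qquad \beta(\lambda)=\frac{(N+8)\lambda^2}{8\pi^2}-\frac{3(3N+14)\lambda^3}{64\pi^4}.
\end{equation}
The first term is the result of \cite{LO}. By Eq.~\eqref{main}, the two methods also agree through two loops on the breaking $\phi_i\p V_{\rm eff}/\p\phi_i-4V_{\rm eff}$ that enters Noether's theorem for the effective action.

For a general regulator, $g(x)-x$ is odd under $x\to1-x$, so it does not contribute to the $1/r$ term in Eq.~\eqref{kappa}. Symmetrizing over the lines gives integrals over the simplex $x_1+x_2+x_3=1$:
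\begin{equation}
\kappa_1=1+\frac13\int d^2x\,\frac{w_\theta-1}{U(x)^2},\qquad \kappa_2=\frac12+\int d^2x\,(w_\theta-1)\frac{x_1x_2x_3}{U(x)^3}.
\end{equation}
For $f=(1+x)^{-n}$ with $n>2$, the density $g'\propto[x(1-x)]^{n-1}$ is symmetric and peaked at the center. Hence $g(x_1+x_2)-g(x_2)>g(x_1)$, which means $w_\theta<1$. All of these regulators make both coefficients too small.

For the Gaussian, $g$ is a step at $r=1$, and Eq.~\eqref{kappa} is elementary. With $\sigma_0=\frac1{\sqrt5}\ln\frac{1+\sqrt5}{2}$,
\begin{equation}
\kappa_1=\int_0^1dy\left[\frac{1-a}{1+a}-\ln(1+a)\right]=1-2\sigma_0,\qquad
\kappa_2=\frac32\int_0^1dy\left[1-\frac1{(1+a)^2}\right]=\frac9{10}-\frac{12}5\sigma_0 .
\end{equation}
For one field with $V=\lambda\phi^4/4!$ this gives $2\gamma/(h\lambda)^2=\kappa_2/3=0.1278\ldots$ instead of $1/6$. This is the value reported in \cite{zap}, and provides an independent check of the weights.

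\section{Three Loops and Beyond}

We first recover from Eq.~\eqref{weight} the known exactness of the Callan-Symanzik choice. Under $\mu_0$, the $u_j/\ell_j$ are independent exponential variables with rates $\ell_j$, so a flag has probability $\prod_j\ell_j/(\ell_1+\dots+\ell_j)$. For each line $e$ of $G_j$, exactly one choice of $G_{j-1}$ omits $e$: delete $e$ and then all bridges. The possible sets $G_j\setminus G_{j-1}$ therefore partition $G_j$, and the $j$-th factor sums to one. Summing successively over $G_{L-1},G_{L-2},\dots$ gives $w_G=1$ for every $G$.

Now let $\mu$ be any regulator that is exact at two loops. It has no atoms, since $\sum_u\mu(\{u\})^2$ is the jump of $g$ at $\frac12$. So
\begin{equation}
Q(\ell_1,\ell_2,\ell_3)=P\Big(\frac{u_1}{\ell_1}>\frac{u_2}{\ell_2}>\frac{u_3}{\ell_3}\Big)
\end{equation}
is continuous. Let $\Delta=Q-Q_0$, where $Q_0$ belongs to $\mu_0$. The sum $Q(a,b,c)+Q(b,a,c)+Q(b,c,a)$ equals $P(u_1/b>u_2/c)$, which is the same for $\mu$ and $\mu_0$. Thus
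\begin{equation}\label{shuffle}
\Delta(a,b,c)+\Delta(b,a,c)+\Delta(b,c,a)=0 .
\end{equation}
Exchanging $a$ and $c$ and subtracting gives $\Delta(a,b,c)=\Delta(c,b,a)$. Hence $D(x,y)=\Delta(x,1-x-y,y)$ is symmetric, and Eq.~\eqref{shuffle} becomes
\begin{equation}\label{cyclic}
D(x,y)+D(y,z)+D(z,x)=0,\qquad x+y+z=1 .
\end{equation}
Also $D(0^+,y)=0$, because $Q$ reduces to the comparison of a pair as $\ell_1\to0$.

Consider the three-loop graph $G_*$ formed by a triangle with two of its sides doubled. It has one quartic and two cubic vertices. Let the doubled sides have proper times $x_1,x_2$ and $y_1,y_2$, and let the third side have proper time $z$. Put $x=x_1+x_2$ and $y=y_1+y_2$, and normalize $x+y+z=1$. There are fourteen flags, with $(\ell_1,\ell_2,\ell_3)$ equal to
\begin{equation}
\begin{gathered}
(x,y,z),\qquad (y,x,z),\qquad (x,1-x-y_j,y_j),\qquad (y,1-y-x_i,x_i),\\
(1-x_i-y_j,x_i,y_j),\qquad (1-x_i-y_j,y_j,x_i),\qquad i,j=1,2 .
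\end{gathered}
\end{equation}
Summing $\Delta$ over them and using Eq.~\eqref{cyclic},
\begin{equation}\label{three}
w_{G_*}-1=-D(x,y)+\sum_jD(x,y_j)+\sum_iD(x_i,y)-\sum_{i,j}D(x_i,y_j).
\end{equation}

Suppose that this vanishes. Then $D(x,y)-D(x,y_1)-D(x,y_2)$ is continuous and additive in $x$, and hence proportional to $x$. It follows that $D(x,y)/x-D(x',y)/x'$ is additive in $y$, and hence proportional to $y$. So $D/xy$ is a function of $x$ plus a function of $y$, and by symmetry
\begin{equation}
D(x,y)=xy\,[v(x)+v(y)].
\end{equation}
With $\psi(x)=x(1-x)v(x)$, Eq.~\eqref{cyclic} reads $\psi(x)+\psi(y)+\psi(1-x-y)=0$. As in the two-loop case $\psi''=0$, so $\psi=\psi_0(1-3x)$ for a constant $\psi_0$. Then $D(0^+,y)=\psi_0y$, which forces $\psi_0=0$. We conclude that $Q=Q_0$.

The function $Q$ determines the joint distribution of $u_1/u_2$ and $u_2/u_3$. Therefore the continuous phase $\chi(\omega)=\hat\mu(i\omega)/\hat\mu_0(i\omega)$ satisfies $\chi(\omega_1)\chi(\omega_2)\chi(-\omega_1-\omega_2)=1$ and $\chi(0)=1$. This gives $\chi=c^{i\omega}$ for some $c>0$, so $\mu$ is a rescaling of $\mu_0$. \emph{A regulator is exact at three loops if and only if $f=1/(1+cx)$. Consequently no finite regulator reproduces the three-loop effective action for all potentials.}

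For example, the regulator \eqref{bessel} has $Q=\ell_2\ell_3^2/[(\ell_2+\ell_3)(\ell_1\ell_2+\ell_2\ell_3+\ell_3\ell_1)]$. When all five proper times are equal, $w_{G_*}=6Q(2,2,1)+8Q(3,1,1)=15/14$.

Although the error cannot be removed, it can be made as small as we like. For $0<q<1$ define
\begin{equation}\label{qfamily}
\Phi(z)=\prod_{j=1}^2\frac{1-q^{j+z}}{1-q^{j-z}}=\sum_{n\le2}p_nq^{nz},\qquad f_q(x)=\sum_{n\le2}\frac{p_n}{1+q^nx}.
\end{equation}
The series for $\Phi$ converges absolutely for ${\rm Re}\,z<1$. The measure of $f_q$ has density $\sum_np_nq^{-n}e^{-u/q^n}$, and $\hat\mu_q=\Phi\,\hat\mu_0$. Since $\Phi(0)=1$ and $|\Phi(i\omega)|=1$, it satisfies Eqs.~\eqref{reg} and \eqref{condition}. Since $\Phi(-1)=\Phi(-2)=0$, the density is $O(u^2)$ at small $u$, so $f_q$ is finite.

In the total variation norm,
\begin{equation}
\|\mu_q-\mu_0\|\le\sum_n|p_n-\delta_{n0}|\le\prod_{j=1}^2\frac{1+q^j}{1-q^j}-1=\frac{2q}{(1-q)^2}\equiv\delta_q .
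\end{equation}
The $L$-fold products of the two measures thus differ by at most $(1+\delta_q)^L-1$. An $L$-loop graph has fewer than $3L$ lines, and each step down a flag is fixed by one omitted line, so there are at most $(3L)^L$ flags. Since $\mu_0$ gives weight one,
\begin{equation}\label{approx}
\sup_t|w_G(t)-1|\le(3L)^L\left[(1+\delta_q)^L-1\right].
\end{equation}
The right side vanishes as $q\to0$. \emph{For every $L$ and every $\varepsilon>0$, there is a finite regulator that is exact at two loops and reproduces every integrand of the background field method through $L$ loops with relative error below $\varepsilon$, uniformly in the proper times.}

\section{Conclusion}

Fujikawa's Jacobian, iterated over scales, generates every graph of the background field method, and the regulator enters only through the weights \eqref{weight}. At one loop every regulator gives the right answer, which contains the equivalence of \cite{LO}. Agreement at two loops fixes the modulus of the Mellin transform of the regulator and leaves room for finite choices such as $2\sqrt x\,K_1(2\sqrt x)$. These give the full renormalized effective action and the anomaly at that order. Agreement at three loops also fixes the phase, and no finite regulator survives.

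Two questions remain open. The three-loop obstruction concerns the whole effective action, so a finite regulator might still reproduce the finitely many coefficients of the three-loop anomaly. Also, Eq.~\eqref{approx} is a bound on integrands, and we have not carried out the renormalization of subdivergences beyond two loops.

\end{document}
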